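# Central Extensions and Undecidable Rational Subsets in Small Solvable Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study membership in rational subsets of solvable groups extended by a few copies of $\mathbb Z$. We show that every extension of a Sol lattice $\mathbb Z^2\rtimes\mathbb Z$ by an infinite cyclic group has a fixed rational subset with undecidable membership. These are polycyclic groups of Hirsch length four. For this, we use the Galois symmetry of a quadratic unit to make an automaton compare a word with its own shift. A second construction gives undecidability in $\mathrm{BS}(1,n)\times\mathbb Z^2$. Together, the two constructions cover $G\times\mathbb Z^k$, with an explicit $k$, for every polycyclic group $G$ of exponential growth. In particular, a direct product with $\mathbb Z$ can destroy the decidability of rational subset membership and of submonoid membership. This answers two forms of a question of Bodart.

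## 1 Introduction

A subset of a finitely generated group $G$ is *rational* if it is the set of products read along the accepting paths of a finite automaton with labels in $G$. The *rational subset membership problem* asks whether a given element lies in a given rational subset. The *submonoid membership problem* is the special case of finitely generated submonoids. Elements are given as words over a fixed generating set.

Among polycyclic groups, the known cases lie far apart. Rational subset membership is decidable in virtually abelian groups [9] and in the Heisenberg group [2]. It is undecidable in nilpotent groups of large Hirsch length, by reductions from Hilbert's tenth problem [12, 17]. This leaves the question of how small an undecidable polycyclic group can be.

A second question concerns direct products. Bodart [2, Question B] asks whether there is a finitely generated group $G$ for which the problem is decidable in $G$ but undecidable in $G\times\mathbb Z$. He asks the same for submonoid membership and for the knapsack problem. We approach both questions through the following groups.

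**Definition 1.** For a nonzero algebraic number $\alpha$, the group $G_\alpha=\mathbb Z[\alpha^{\pm1}]\rtimes\mathbb Z$ has the multiplication $(r,k)(r',k')=(r+\alpha^kr',\,k+k')$. We write $[r]=(r,0)$ and $t=(0,1)$.

An automaton over $G_\alpha$ moves a cursor along $\mathbb Z$. The label $t$ advances the cursor, and the label $[r]$ at position $k$ adds $r\alpha^k$ to a running sum. Each direct factor $\mathbb Z$ adds a counter that is inspected only at the end of the run.

**Example 2.**

1. For an integer $n\ge2$, the group $G_n$ is the Baumslag–Solitar group $\mathrm{BS}(1,n)$. Its rational subset membership problem is decidable [4].
2. A *Sol lattice* is a group $\mathbb Z^2\rtimes_\Lambda\mathbb Z$, where $\Lambda\in\mathrm{GL}_2(\mathbb Z)$ has no eigenvalue of modulus one. For instance, $G_\alpha$ is a Sol lattice for $\alpha=(3+\sqrt5)/2$.

The next example shows what the second kind of group adds.

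**Example 3.** Let $\beta$ be a large root of $x^2-Tx+1$, where $T\in\mathbb N$. A sum $\sum_i s_i\beta^i$ with small integer digits is an integer exactly when $s_i=s_{-i}$ for all $i$. Thus a loop that subtracts an arbitrary integer at one position tests for a palindrome. With a counter, two loops at distance $m$ can subtract multiples of the *same* integer. We shall see that this tests whether one track of a word is another track shifted by $m$.

### Our Contributions

Call a finitely generated group *hard* if it has a fixed rational subset with undecidable membership. The main theorem is the following.

**Theorem 4.** *If $G$ has an infinite cyclic normal subgroup whose quotient is a Sol lattice, then $G$ is hard.*

These groups have Hirsch length four. They include the direct product of any Sol lattice with $\mathbb Z$. As a consequence, the least Hirsch length of a polycyclic group with undecidable rational subset membership is three or four. It is three only if some Sol lattice is undecidable, and we do not settle that case.

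With more counters, undecidability holds much more widely.

**Theorem 5.**

1. *If no conjugate of the nonzero algebraic number $\alpha$ has modulus one, then $G_\alpha\times\mathbb Z^2$ is hard.*
2. *If $G$ is virtually polycyclic of Hirsch length $h$ and is not virtually nilpotent, then $G\times\mathbb Z^k$ is hard for $k=\max\{2,\lfloor (h-1)/2\rfloor\}$.*

This answers Bodart's question for both membership problems, with finitely presented groups.

**Theorem 6.**

1. *For one of the groups $G=\mathrm{BS}(1,2)$ and $G=\mathrm{BS}(1,2)\times\mathbb Z$, rational subset membership is decidable in $G$ and undecidable in $G\times\mathbb Z$.*
2. *For one of the groups $G=\mathrm{BS}(1,2)*\mathbb Z$ and $G=(\mathrm{BS}(1,2)*\mathbb Z)\times\mathbb Z$, submonoid membership is decidable in $G$ and undecidable in $G\times\mathbb Z$.*

The proof does not determine which group of each pair works. We do not treat the knapsack form of the question.

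### Related Works

**Rational subsets of solvable groups.** The closest results are the decidability theorems of Cadilhac, Chistikov and Zetzsche for $\mathrm{BS}(1,n)$ [4] and of Bodart for the Heisenberg group [2]. The cursor description of $G_\alpha$ follows [4]. The problem is decidable in $H\wr\mathbb Z$ for finite $H$ and undecidable in $\mathbb Z\wr\mathbb Z$ [15]. It is also undecidable in the free metabelian group of rank two [14]. These undecidable groups have infinite Hirsch length. See [6] for a survey of related problems.

**Closure properties.** Decidability of rational subset membership passes to finite extensions [9] and to free products [11]. Decidability of submonoid membership does not pass to finite extensions [7]. To go from rational subsets to submonoids, we adapt the encoding of states by free generators from Lohrey and Steinberg [13].

**Counter machines.** Section 4 uses two known devices. Counter values are represented by matching increments with later decrements, as in the work of Bojańczyk et al. on data words [3]. Zero tests are enforced by prescribing the total number of transfers as a product, as in Czerwiński et al. [5]. Lemma 19 extends to algebraic bases a comparison between numbers of summands and numbers of digits that appears for base two in [4].

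### Organisation of the Paper

Section 2 reduces the halting problem to a shift test on words. Section 3 implements this test and proves Theorem 4. Section 4 gives the construction with two counters. Section 5 derives the remaining results, and Section 6 lists what stays open.

## 2 Two-Track Words

In this section, we isolate a property of a group that implies hardness.

### 2.1 Rational Subsets and Laurent Polynomials

Rational subsets are closed under unions, products, inverses and Kleene star. They include finitely generated subgroups and morphic images of regular languages. We write $g^{\mathbb Z}=\{g^k\mid k\in\mathbb Z\}$ and $g^+=\{g^k\mid k\ge1\}$.

**Lemma 7.** *A finitely generated group is hard if it has a hard subgroup, or a hard quotient by a finitely generated normal subgroup.*

*Proof.* A rational subset of a subgroup is rational in the whole group. For a quotient, lift the labels of an automaton and multiply the accepted set by the kernel. The result is the full preimage of the original set, and it is rational. ∎

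In particular, $G_{\alpha^N}$ embeds in $G_\alpha$ for each $N\ge1$, so we may replace $\alpha$ by a power.

All polynomials below lie in $\mathbb Z[x^{\pm1}]$. We write $P_i$ for the coefficient of $x^i$ in $P$, and we put $P^*(x)=P(x^{-1})$. The polynomial $P$ is *symmetric* if $P=P^*$.

**Lemma 8.** *Suppose $|P_i|\le C$ for all $i$, and $P(\beta)=0$ for a complex number with $|\beta|>C+1$. Then $P=0$.*

*Proof.* Otherwise let $i$ be the top degree of $P$. The top term has modulus at least $|\beta|^i$. The other terms sum to at most $C|\beta|^i/(|\beta|-1)<|\beta|^i$ in modulus, a contradiction. ∎

### 2.2 Shifted Words

Fix a deterministic Turing machine $\mathcal M$ with an undecidable halting problem on nonempty inputs. Its tape is infinite to the right, its head never leaves the tape, and its initial state is not halting.

Let $\Delta$ consist of the tape letters, the pairs of a state and a tape letter, and a wall symbol $\#$. Identify $\Delta$ with $\{0,\dots,q-1\}$ so that the blank is $0$.

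Let $f:\Delta^3\to\Delta$ compute the next content of a cell from its left neighbour, itself and its right neighbour. Walls never change, and a head that moves onto a wall is erased.

For a word $v=(a_0,b_0)\cdots(a_L,b_L)$ over $\Delta^2$, put
$$A_v=\sum_i a_ix^i,\qquad B_v=\sum_i b_ix^i,\qquad S_v=qA_v+B_v .$$

**Definition 9.** The word $v$ is *shifted* if $B_v=x^mA_v$ for some $m\ge1$. It is *mirrored* if, in addition, $x^{-c}A_v$ is symmetric for some $c\in\mathbb Z$.

For an input $w$ of length $n$, let $u_w$ be the word of length $n+1$ whose first track is $\#$ followed by the initial configuration on $w$. Its second track is zero.

**Proposition 10.** *There is a regular language $K$ over $\Delta^2$ such that, for each input $w$:*

1. *if $u_wK$ contains a shifted word, then $\mathcal M$ halts on $w$;*
2. *if $\mathcal M$ halts on $w$, then $u_wK$ contains a mirrored word.*

*Proof.* Let $K$ consist of the words with letters $(a_i,b_i)$ that have two positions $p<\ell$, neither of them last, such that:

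- the letters before $p$ are $(0,0)$, and the letter at $p$ is $(\#,\#)$;
- $a_i=f(b_{i-1},b_i,b_{i+1})$ for $p<i\le\ell$;
- $a_\ell$ contains a halting state.

This language is regular.

Suppose $v\in u_wK$ and $B_v=x^mA_v$. We now number positions in $v$. Since $a_0=\#\ne0$, the first nonzero entry of the second track is at position $m$. Hence $p=m$, and $m\ge2$. Thus $a_0\cdots a_m=\#C_0\#$, where $C_0$ is the initial configuration padded with blanks. Moreover,
$$a_i=f(a_{i-m-1},a_{i-m},a_{i-m+1})\qquad\text{for } m<i\le\ell .$$
By induction, $a_0\cdots a_\ell$ is a prefix of $\#C_0\#C_1\#\cdots$, where the $C_j$ are the successive configurations on $m-1$ cells. If the head leaves these cells, then no state occurs afterwards. Since $a_\ell$ contains a halting state, $\mathcal M$ halts.

Conversely, let $C_0,\dots,C_r$ be a halting computation, padded to a common length $m-1$. Put $y=\#C_0\#\cdots\#C_r$, and let $y^R$ be its reversal. Take the word with first track $y\#y^R0^m$ and second track $0^my\#y^R$. It lies in $u_wK$, and it is mirrored with $c=|y|$. ∎

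### 2.3 An Algebraic Test for Shifts

A *two-track polynomial* has the form $S=qA+B$, where $A$ and $B$ have coefficients in $\Delta$. A *probe* is a polynomial $D=x^c(q+x^m)$ with $c\in\mathbb Z$ and $m\ge1$.

**Lemma 11.** *Let $S=qA+B$ be a two-track polynomial and let $D=x^c(q+x^m)$ be a probe.*

1. *If $S(\beta)D(\beta^{-1})=S(\beta^{-1})D(\beta)$ for some $\beta$ with $|\beta|>2q^3$, then $B=x^mA$.*
2. *If $B=x^mA$ and $X=x^{-c}A$ is symmetric, then $S=DX$ and $SD^*=S^*D$.*

*Proof.* The second item is immediate. For the first, the coefficients of $SD^*-S^*D$ have absolute value at most $q^3+q^2$. Lemma 8 therefore gives $SD^*=S^*D$.

The nonzero roots of $D$ have modulus $q^{1/m}$, and those of $D^*$ have modulus $q^{-1/m}$. So $D$ and $D^*$ are coprime in $\mathbb Q[x^{\pm1}]$, and $D$ divides $S$. Since $q+x^m$ is monic, $S=(q+x^m)Y$ for some $Y\in\mathbb Z[x^{\pm1}]$.

Suppose $Y\ne A$, and let $i$ be least with $Y_i\ne A_i$. Comparing coefficients of $x^i$ gives
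$$q(A_i-Y_i)=Y_{i-m}-B_i=A_{i-m}-B_i .$$
The left side is a nonzero multiple of $q$, while the right side has absolute value less than $q$. This is impossible. Hence $Y=A$ and $B=x^mA$. ∎

**Definition 12.** A *checker* in a group $G$ consists of a morphism $\varphi:(\Delta^2)^*\to G$ and a rational subset $T\subseteq G$ with two properties:

- if $1\in\varphi(v)T$, then $v$ is shifted;
- if $v$ is mirrored, then $1\in\varphi(v)T$.

**Proposition 13.** *A finitely generated group with a checker is hard.*

*Proof.* By Proposition 10, $\mathcal M$ halts on $w$ if and only if $\varphi(u_w)^{-1}$ lies in the fixed rational subset $\varphi(K)T$. ∎

## 3 Undecidability in Hirsch Length Four

In this section, we construct two checkers. The first uses counters, and the second uses commutators.

### 3.1 Reciprocal Units

An algebraic unit $\alpha\ne\pm1$ is *reciprocal* if $\alpha^{-1}$ is a conjugate of $\alpha$. In that case $\alpha\mapsto\alpha^{-1}$ defines an automorphism $\iota$ of order two of $\mathbb Q(\alpha)$. So the degree of $\alpha$ is even.

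**Proposition 14.** *Let $\alpha$ be a reciprocal unit of degree $2e$ that is not a root of unity. Then $G_\alpha\times\mathbb Z^e$ is hard.*

*Proof.* By Kronecker's theorem, some conjugate of $\alpha$ has modulus greater than one. Conjugates define isomorphic groups, so assume $|\alpha|>1$. Choose a power $\beta$ of $\alpha$ with $|\beta|>2q^3$. We construct a checker in $G_\beta\times\mathbb Z^e$.

The algebraic integer $\gamma=\beta+\beta^{-1}$ is fixed by $\iota$, so its degree is at most $e$. Hence the map $y(\mathbf n)=\sum_{j<e}n_j\gamma^j$ sends $\mathbb Z^e$ onto $\mathbb Z[\gamma]$. Define the finitely generated subgroups
$$Y_1=\{([-q\,y(\mathbf n)],\ \mathbf n)\mid \mathbf n\in\mathbb Z^e\},\qquad Y_2=\{([-y(\mathbf n)],\ -\mathbf n)\mid \mathbf n\in\mathbb Z^e\}.$$
Put
$$\varphi(a,b)=[qa+b]\,t,\qquad T=t^{\mathbb Z}\,Y_1\,t^+\,Y_2\,t^{\mathbb Z},$$
where omitted counter components are zero.

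We have $\varphi(v)=[S_v(\beta)]\,t^{|v|}$. In a product from $\varphi(v)T$ that equals $1$, the counters force $Y_1$ and $Y_2$ to use the same vector $\mathbf n$. Let $c$ and $c+m$ be the cursor positions at which these two factors are applied. Then $1\in\varphi(v)T$ if and only if
$$S_v(\beta)=D(\beta)\,y\qquad\text{for some probe } D \text{ and some } y\in\mathbb Z[\gamma]. \tag{1}$$

Suppose (1) holds. Applying $\iota$ gives $S_v(\beta^{-1})=D(\beta^{-1})\,y$. Hence $S_v(\beta)D(\beta^{-1})=S_v(\beta^{-1})D(\beta)$, and $v$ is shifted by Lemma 11(1).

Suppose $v$ is mirrored. By Lemma 11(2), $S_v=DX$ for a probe $D$ and a symmetric $X$. Each $\beta^i+\beta^{-i}$ lies in $\mathbb Z[\gamma]$, so $X(\beta)$ does too. Thus (1) holds.

The result follows from Proposition 13 and Lemma 7. ∎

### 3.2 Central Extensions of Sol Lattices

Let $z\in G$ be central of infinite order, with $G/z^{\mathbb Z}=\mathbb Z^2\rtimes_\Lambda\mathbb Z$ a Sol lattice. Let $N$ be the preimage of $\mathbb Z^2$, and write $\bar g\in\mathbb Z^2$ for the image of $g\in N$.

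Choose $\tau\in G$ that maps to a large even power of the generator of the factor $\mathbb Z$. Then $\tau$ acts on $\mathbb Z^2$ by a matrix $\Theta$ whose eigenvalues are quadratic irrationals $\beta$ and $\beta^{-1}$, with $\beta>2q^3$. The characteristic polynomial of $\Theta$ is irreducible. Thus, for each nonzero $\bar u\in\mathbb Z^2$,
$$P(\Theta)\bar u=0\iff P(\beta)=0. \tag{2}$$

**Proposition 15.** *If $N$ is not abelian, then $G$ has a checker.*

*Proof.* For $g,h\in N$ we have $ghg^{-1}h^{-1}=z^{\omega(\bar g,\bar h)}$, where $\omega$ is an alternating bilinear form on $\mathbb Z^2$. Since $N$ is not abelian, $\omega$ is a nonzero multiple of the determinant.

Fix $u\in N$ with $\bar u\ne0$. For a polynomial $P$, put
$$[\![P]\!]=\prod_i\tau^iu^{P_i}\tau^{-i},$$
with the factors in increasing order of $i$. The image of $[\![P]\!]$ in $\mathbb Z^2$ is $P(\Theta)\bar u$. Also $\tau[\![P]\!]\tau^{-1}=[\![xP]\!]$.

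Write $\bar u=\xi+\eta$, where $\xi$ and $\eta$ lie in the real eigenlines of $\beta$ and $\beta^{-1}$. Both are nonzero, as these lines contain no nonzero integer vector. We have
$$\det\big(P(\Theta)\bar u,\,Q(\Theta)\bar u\big)=\big(P(\beta)Q(\beta^{-1})-P(\beta^{-1})Q(\beta)\big)\det(\xi,\eta).$$
Therefore
$$[\![P]\!]\text{ commutes with }[\![Q]\!]\iff P(\beta)Q(\beta^{-1})=P(\beta^{-1})Q(\beta). \tag{3}$$

Put $\varphi(a,b)=u^{qa+b}\tau$, so that $\varphi(v)=[\![S_v]\!]\tau^{|v|}$. Consider the rational subsets
$$\Sigma=\tau^{\mathbb Z}\,\varphi\big((\Delta^2)^*\big)\,\tau^{\mathbb Z},\qquad \Pi=\tau^{\mathbb Z}\,u^{q^3}\,\tau^+\,u^{q^2}\,\tau^{\mathbb Z}.$$
The set $\Sigma$ consists of all $[\![S]\!]\tau^k$ with $S$ a two-track polynomial and $k\in\mathbb Z$. The set $\Pi$ consists of all $[\![q^2D]\!]\tau^k$ with $D$ a probe and $k\in\mathbb Z$.

Let $T=\Pi\,\Sigma^{-1}\Pi^{-1}$. Both families of polynomials are closed under multiplication by $x^{\pm1}$. So $\varphi(v)T$ consists exactly of the elements
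$$[\![S_v]\!]\;[\![q^2D]\!]\;[\![S']\!]^{-1}\,[\![q^2D']\!]^{-1}\,\tau^k, \tag{4}$$
where $D,D'$ are probes, $S'$ is a two-track polynomial and $k\in\mathbb Z$.

Suppose (4) equals $1$. Passing to the Sol lattice gives $k=0$. By (2), it also shows that $S_v-S'+q^2(D-D')$ vanishes at $\beta$. The coefficients of this polynomial have absolute value at most $q^3+q^2$, so it is zero by Lemma 8.

The coefficients of $S_v-S'$ have absolute value less than $q^2$. Hence $S'=S_v$ and $D'=D$. Now (4) is the commutator of $[\![S_v]\!]$ and $[\![q^2D]\!]$. By (3) and Lemma 11(1), $v$ is shifted.

Conversely, if $v$ is mirrored, Lemma 11(2) gives a probe $D$ with $S_vD^*=S_v^*D$. Take $S'=S_v$, $D'=D$ and $k=0$. Then (4) equals $1$ by (3). ∎

*Proof of Theorem 4.* Let $z$ generate the normal subgroup. Every square in $G$ centralises $z$. Replace $G$ by the preimage of the Sol lattice $(2\mathbb Z)^2\rtimes2\mathbb Z$, which is generated by squares. By Lemma 7 it suffices to treat this subgroup, in which $z$ is central.

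If $N$ is not abelian, Propositions 13 and 15 apply.

Otherwise write $N$ additively, and put $V=(\tau-1)N$, with $\tau$ acting by conjugation. Since $1$ is not an eigenvalue of $\Theta$, we have $V\ne0$.

If $(\tau-1)g$ is a multiple of $z$, then $\bar g=0$, and so $(\tau-1)g=0$. Thus $V$ is a $\tau$-invariant subgroup that embeds in $\mathbb Z^2$.

Take a nonzero $u\in V$. By (2), the elements $u,\tau,z$ generate a copy of $G_\beta\times\mathbb Z$. The number $\beta$ is a reciprocal unit of degree two, so this group is hard by Proposition 14. ∎

A polycyclic group of Hirsch length at most three is virtually abelian, virtually the Heisenberg group, or virtually a Sol lattice. The first two cases are decidable by [2, 9]. This gives the following bound.

**Corollary 16.** *The least Hirsch length of a polycyclic group with undecidable rational subset membership is three or four. It is four if and only if the problem is decidable in all Sol lattices.*

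## 4 Undecidability with Two Counters

In this section, we prove Theorem 5(1). The symmetry $\iota$ is no longer available. Instead, one counter forces the digits of a word to be cancelled in pairs. The other counter measures the distances within these pairs.

### 4.1 Matchings

Fix a two-counter machine for which halting from the counter values $(n,0)$, with $n\ge1$, is undecidable [16]. Its transitions increment, decrement or zero-test a counter. Add an idle loop at its halting state.

We use eight *names*: $s$, $y$, and $c_{p,i}$ for $p\in\{0,1\}$ and $i\in\{1,2,3\}$. Each name $\nu$ has two *colours*, $\nu^+$ and $\nu^-$. A *letter* is a set of colours. We use the letters
$$\sigma_i=\{s^+,y^+,c_{0,i}^+\},\qquad \rho=\{y^+\},\qquad \lambda=\{s^-\},\qquad \mu_p(i,j)=\{c_{p,i}^-,\,c_{1-p,j}^+\},$$
together with $\{y^-\}$ and the letters $\{c_{p,i}^-\}$. The letters $\mu_p(i,j)$ are called *moves*.

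**Definition 17.** A *matching* of a word $v_0\cdots v_L$ partitions all occurrences of colours into pairs. Each pair consists of $\nu^+\in v_i$ and $\nu^-\in v_j$, for some name $\nu$ and some $i<j$. The *span* of the matching is the sum of $j-i$ over the pairs with name $s$.

**Proposition 18.** *There is a regular language $K'$ such that the machine halts from $(n,0)$ if and only if some word in $\sigma_1^nK'$ has a matching whose span equals the number of moves in the word.*

*Proof.* For a transition of the machine and a parity $p$, a *round* is a word in
$$\{y^-\}\ \theta\ \mu_p(1,1)^*\,\mu_p(2,2)^*\,\mu_p(3,3)^* .$$
The word $\theta$ depends on the transition:

- for an increment of counter $i$, it is $\mu_p(3,i)$;
- for a decrement of counter $i$, it is $\mu_p(i,3)$;
- for a zero test or the idle loop, it is empty.

For a zero test of counter $i$, the factor $\mu_p(i,i)^*$ is omitted.

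A word of $K'$ starts with a word in $\sigma_3^*\rho^*\lambda^*$. It continues with rounds of parities $0,1,0,\dots$, whose transitions form a path from the initial state to the halting state. It ends with any sequence of letters $\{c_{p,i}^-\}$.

The *value* of a name $\nu$ after a prefix is the number of occurrences of $\nu^+$ minus the number of occurrences of $\nu^-$. None of our letters contains both colours of a name. Hence a word has a matching exactly when all values stay nonnegative and end at zero.

Consider a word in $\sigma_1^nK'$ with a matching. Suppose it has $b$ letters of the form $\sigma_i$ and $l$ letters $\rho$. It then has $b$ letters $\lambda$ and $r=b+l$ rounds. The colour $s^+$ occurs at positions $0,\dots,b-1$, and $s^-$ occurs at positions $r,\dots,r+b-1$. So the span is $br$.

Call $c_{p,1},c_{p,2},c_{p,3}$ *bank $p$*. Throughout the rounds, the values in the two banks sum to $b$. Every move in a round of parity $p$ takes a unit from bank $p$, and none adds a unit to it. Thus a round has at most $b$ moves.

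If the number of moves is $br$, then every round has exactly $b$ moves. Each round of parity $p$ therefore starts with all units in bank $p$ and empties that bank. The values with indices $1$ and $2$ are copied to the other bank, with the change prescribed by the transition.

In a round for a zero test of counter $i$, no move takes a unit from $c_{p,i}$. Its value must therefore have been zero. Hence the rounds describe a halting computation from $(n,0)$.

Conversely, take a halting computation. Choose $b$ larger than the sum of the two counters at every step. Pad the computation with idle steps to a length $r\ge b$. Start with $\sigma_1^n\sigma_3^{b-n}\rho^{r-b}\lambda^b$, transfer all $b$ units in each round, and remove them at the end. The resulting word has a matching of span $br$, and it has $br$ moves. ∎

### 4.2 Sparse Sums of Powers

The next lemma says that a sum of distinct powers of a suitable base has no other representation with as few summands.

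**Lemma 19.** *Suppose no conjugate of the nonzero algebraic number $\alpha$ has modulus one. Then some power $\beta=\alpha^N$ has the following property. If $P(\beta)=0$, $P(1)\le0$, and $P_i\ge-1$ for all $i$, then $P=0$.*

*Proof.* Let $d$ be the degree of $\alpha$. Choose $\varrho>1$ such that every conjugate has modulus at least $\varrho$ or at most $\varrho^{-1}$. Take $N$ so large that
$$\varrho^N>4(d+1)\qquad\text{and}\qquad(1+\varrho^{-N})^d\le\tfrac32 .$$

Let $F\in\mathbb Z[x]$ be the primitive minimal polynomial of $\beta$. It has at most $d$ roots $\beta_j$, each of modulus at least $\varrho^N$ or at most $\varrho^{-N}$. Write
$$F=Mx^k\prod_{|\beta_j|>1}(1-x/\beta_j)\prod_{|\beta_j|<1}(1-\beta_j/x).$$

If some root lies outside the unit circle, then $|M|$ is at least the product of the moduli of those roots. Otherwise $|M|=|F(0)|/\prod_j|\beta_j|$. In both cases $|M|\ge\varrho^N$.

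Let $\|\cdot\|$ denote the sum of the absolute values of the coefficients. This norm is submultiplicative, also for complex coefficients. Thus $F=Mx^k(1+H)$ with $\|H\|\le\frac12$.

By Gauss's lemma, $P=FE$ for some $E\in\mathbb Z[x^{\pm1}]$. Hence $\|P\|\ge\frac12\varrho^N\|E\|$.

Also, $P$ has at most $(d+1)\|E\|$ nonzero coefficients, and each negative one equals $-1$. It follows that
$$P(1)\ \ge\ \|P\|-2(d+1)\|E\|\ \ge\ \big(\tfrac12\varrho^N-2(d+1)\big)\|E\| .$$
The factor in brackets is positive. So $P(1)\le0$ implies $E=0$. ∎

### 4.3 Construction of the Rational Subset

**Proposition 20.** *If $\beta$ has the property in Lemma 19, then $G_\beta\times\mathbb Z^2$ is hard.*

*Proof.* Identify the sixteen colours with $0,\dots,15$. For a word $v=v_0\cdots v_L$, put
$$P_v=\sum_i\ \sum_{\kappa\in v_i}x^{16i+\kappa}.$$
All coefficients of $P_v$ are $0$ or $1$. Define a morphism $\psi$ on letters $o$ by
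$$\psi(o)=\Big(\Big[-\sum_{\kappa\in o}\beta^{\kappa}\Big]\,t^{16},\ (-|o|,\,-\delta_o)\Big),$$
where $\delta_o=1$ if $o$ is a move and $\delta_o=0$ otherwise.

Let $\delta_s=1$, and let $\delta_\nu=0$ for the other names. Define the rational subsets
$$J=\bigcup_\nu\ \big([\beta^{\nu^+}],(1,0)\big)\ \big(t^{16},(0,\delta_\nu)\big)^+\ \big([\beta^{\nu^-}],(1,0)\big),$$
$$W=(t^{16})^*\cup(t^{-16})^*,\qquad T'=(WJ)^*\,W .$$

Each factor from $J$ adds to the running sum the value at $\beta$ of a binomial
$$x^{16i+\nu^+}+x^{16j+\nu^-},\qquad i<j .$$
It adds $2$ to the first counter and $\delta_\nu(j-i)$ to the second. The factors from $W$ allow every choice of $i$, and they allow the cursor to return to $0$.

Thus $1\in\psi(v)T'$ if and only if there is a finite family of such binomials, with sum $Q$, for which:

- $Q(\beta)=P_v(\beta)$;
- $Q(1)=P_v(1)$;
- the sum of $j-i$ over the binomials with name $s$ equals the number of moves in $v$.

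All coefficients of $Q-P_v$ are at least $-1$. By the property of $\beta$, the first two conditions are equivalent to $Q=P_v$. This equality says exactly that the binomials form a matching of $v$.

By Proposition 18, the machine halts from $(n,0)$ if and only if
$$\psi(\sigma_1^n)^{-1}\in\psi(K')\,T' . \tag{5}$$
The set on the right is a fixed rational subset. ∎

Lemmas 7 and 19 and Proposition 20 together prove Theorem 5(1).

**Remark 21.** If $\beta=p/p'$ with coprime integers $p,p'\ge2$, then one counter is enough.

Indeed, suppose $P=(p'x-p)E$ has all coefficients at least $-1$. If $i$ is least with $E_i>0$, then $P_i=p'E_{i-1}-pE_i\le-2$. So $E$ has no positive coefficient. If $E\ne0$, the top coefficient of $P$ is then at most $-2$. Hence $P=0$.

The condition $Q(1)=P_v(1)$ can therefore be dropped, and $G_\beta\times\mathbb Z$ is hard.

## 5 Consequences

### 5.1 Direct Products with $\mathbb Z$

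We first transfer Proposition 20 to submonoids.

**Proposition 22.** *The group $(\mathrm{BS}(1,2)*\mathbb Z)\times\mathbb Z^2$ has a finitely generated submonoid with undecidable membership.*

*Proof.* Take $\beta=2^N$ from Lemma 19, and put $H=G_\beta\le\mathrm{BS}(1,2)$. Rewrite (5) as
$$\psi(\sigma_1^n)^{-1}\,t\ \in\ \psi(K')\cdot t\cdot(t^{-1}T't). \tag{6}$$

Read the right side as a regular expression over formal labels. The labels in the last factor are those of $T'$, conjugated by $t$. Take an automaton for this expression that has no empty transitions and in which every state lies on an accepting path.

We claim that every nonempty path has a nontrivial product in $H$. There are three cases.

- The path contains the middle label $t$. Then its cursor displacement is $1$ modulo $16$.
- The path lies before that label. Then its displacement is positive.
- The path lies after that label. If it adds anything to the running sum, then it adds only positive real numbers. Otherwise it lies within one factor $W$ or within the middle part of one factor $J$, so it moves in one direction only.

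This proves the claim.

Let $F$ be the free group with a generator $x_p$ for each state $p$. The group $H*F$ embeds in $\mathrm{BS}(1,2)*\mathbb Z$, because the conjugates of $\mathrm{BS}(1,2)$ by the elements of $\mathbb Z$ generate their free product.

For each transition from $p$ to $p'$ with label $(h,\mathbf n)$, take the element $(x_p\,h\,x_{p'}^{-1},\,\mathbf n)$. Let $M$ be the submonoid generated by these elements.

Cut a nonempty product of generators into maximal factors that follow paths of the automaton. Its first component becomes
$$x_{p_1}\,h_1\,(x_{p_1'}^{-1}x_{p_2})\,h_2\ \cdots\ h_r\,x_{p_r'}^{-1}.$$
Here $h_i\ne1$ by the claim, and $p_i'\ne p_{i+1}$ by maximality. So this expression is a normal form in $H*F$.

Hence, for $h\ne1$, we have $(x_p\,h\,x_{p'}^{-1},\mathbf n)\in M$ if and only if some path from $p$ to $p'$ has product $(h,\mathbf n)$. The left side of (6) has a nontrivial component in $H$. Thus (6) reduces to finitely many membership tests in $M$, one for each pair of an initial and a final state. ∎

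*Proof of Theorem 6.* Rational subset membership is decidable in $\mathrm{BS}(1,2)$ [4]. It is undecidable in $\mathrm{BS}(1,2)\times\mathbb Z^2$ by Theorem 5(1). Decidability is therefore lost when either the first or the second factor $\mathbb Z$ is added.

Decidability of rational subset membership is preserved by free products [11]. So submonoid membership is decidable in $\mathrm{BS}(1,2)*\mathbb Z$. The second item now follows in the same way from Proposition 22. ∎

### 5.2 Polycyclic Groups

We use three standard facts.

- Subgroups of virtually polycyclic groups are finitely generated [18].
- A virtually polycyclic group has a polycyclic subgroup of finite index whose commutator subgroup is nilpotent (Mal'cev; see [18]).
- If $N$ is a nilpotent normal subgroup of $H$ and $H/[N,N]$ is nilpotent, then $H$ is nilpotent (Hall [10]).

*Proof of Theorem 5(2).* Let $H\le G$ be polycyclic of finite index, with $N=[H,H]$ nilpotent. The abelian group $H/N$ acts on $V=N/[N,N]$.

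Suppose all eigenvalues of this action on $V\otimes\mathbb Q$ are roots of unity. Then $N$ and suitable powers of the generators of $H$ generate a subgroup $H_1$ of finite index. We may choose the powers so that $H_1$ acts unipotently on $V\otimes\mathbb Q$ and trivially on the torsion of $V$. So $H_1/[N,N]$ is nilpotent, and hence $H_1$ is nilpotent. This contradicts the assumption on $G$.

Thus some $g\in H$ has an eigenvalue $\alpha$ that is not a root of unity. This eigenvalue is an algebraic unit. The subgroup generated by $N$ and $g$ maps onto $(V/\mathrm{torsion})\rtimes g^{\mathbb Z}$ with a finitely generated kernel.

In this quotient, take a nonzero vector annihilated by the minimal polynomial of $\alpha$. Together with $g$, it generates a copy of $G_\alpha$. In particular, the degree $d$ of $\alpha$ is at most $h-1$.

If no conjugate of $\alpha$ has modulus one, then $G_\alpha\times\mathbb Z^2$ is hard by Theorem 5(1). Otherwise some conjugate is the inverse of its own complex conjugate, so $\alpha$ is reciprocal. Then $G_\alpha\times\mathbb Z^{d/2}$ is hard by Proposition 14. In both cases, Lemma 7 shows that $G\times\mathbb Z^k$ is hard. ∎

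### 5.3 Triangular Matrices

The group $G_\alpha$ is represented by the matrices $\left(\begin{smallmatrix}\alpha^k&r\\0&1\end{smallmatrix}\right)$. A scalar matrix of infinite order supplies a direct factor $\mathbb Z$. Apply Proposition 14 to the square of a fundamental unit, and Remark 21 to $3/2$.

**Corollary 23.** *Let $R$ be the ring of integers of a real quadratic field, or $R=\mathbb Z[1/6]$. The group of invertible upper triangular $2\times2$ matrices over $R$ is hard.*

## 6 Conclusion

Rational subset membership is undecidable in polycyclic groups of Hirsch length four, and a direct factor $\mathbb Z$ can make both membership problems undecidable. Two cases remain open. Decidability in Sol lattices would show that Hirsch length four is optimal. Settling the problem for $\mathrm{BS}(1,2)\times\mathbb Z$ would identify the group in Theorem 6(1).
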